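\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathsf{R}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Near-Optimal Price Discrimination for Arbitrary Screening Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intermediary who knows a buyer's type can segment the market faced by a revenue-maximizing seller. The resulting consumer surplus is at most $G = W-\R$, where $W$ is the efficient welfare and $\R$ is the optimal revenue without segmentation. Bergemann, Brooks, and Morris showed that $G$ is attainable for a single item, and Ko and Munagala extended this to public budgets and private deadlines. With several products or with private budgets, $G$ is in general not attainable.

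We determine how much of $G$ can be guaranteed in an arbitrary finite screening problem, with any number of items, any valuations, correlated values, and private budgets or deadlines. Let $L=\ln(W/G)$. We compute in polynomial time a signaling scheme whose consumer surplus is at least $G/(L+2\ln(L+2)+17)$. The factor does not depend on the number of items, the number of types, or the range of values. It is optimal, including its leading constant: with two additive types, consumer surplus can be confined to $G/(L+\ln L)$.

For one item and private budgets, we show that $G/2$ is always attainable. This matches the impossibility result of Ko and Munagala and answers a question they left open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A monopolist who is unsure what a buyer wants will \emph{screen}. She offers a menu of bundles, qualities, or lotteries, and degrades some options so that high-value buyers avoid them. If $W$ is the efficient welfare and $\R$ is her optimal revenue, then $G=W-\R$ is the surplus she fails to capture. Buyers keep part of it, and screening destroys the rest. Often all of it is destroyed.

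\medskip\noindent{\bf Segmenting a Screened Market.}
Suppose that a platform knows the buyer's type and sends the seller a signal about it. The seller responds with a mechanism that is optimal for her posterior. She can always ignore the signal, so buyers get at most $G$. Bergemann, Brooks, and Morris~\cite{BBM} proved that, for one item, some signaling scheme gives them exactly $G$. Ko and Munagala~\cite{KM} proved the same under a public budget and under private deadlines, where optimal auctions use lotteries.

Exact results of this kind are rare. The benchmark can be out of reach with several products~\cite{HS22}, and with one item and private budgets~\cite{KM}. Ko and Munagala ended their paper by asking whether private budgets still allow a constant fraction of $G$, and what can be done for type spaces of higher dimension. The second question faces a basic obstacle. Their schemes rest on a description of the optimal auction, and no usable description is known for general multi-item problems. With correlated values, optimal revenue is not monotone in the values~\cite{HR} and is not approximated by simple mechanisms~\cite{BCKW,HN}. This leads to our question:
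\begin{quote}
How much of $G$ can segmentation deliver to buyers when nothing is assumed about the screening problem?
\end{quote}
We show that the answer is governed by a single number, the share $G/W$ of welfare that the seller fails to capture, and we find the dependence on this number up to lower-order terms.

\subsection{Our Results}

Our model has finitely many types and outcomes and is otherwise unrestricted. It includes multi-item monopoly with arbitrary valuations and production costs. It also includes the budget and deadline models of~\cite{KM}, and the three-dimensional space of values, deadlines, and quantities that they ask about. The main result (Theorem~\ref{thm:main}) is a polynomial-time signaling scheme $\Theta$ with
\[
\CS(\Theta)\ \ge\ \frac{G}{L+2\ln(L+2)+17},\qquad\text{where } L=\ln\frac{W}{G}.
\]
So whenever the seller misses a constant share of welfare, segmentation gives buyers a constant share of welfare. Without budgets we also obtain $\CS(\Theta)^{1/3}+\R^{1/3}\ge W^{1/3}$ for a suitable scheme (Theorem~\ref{thm:cube}). In particular, if the seller's share tends to zero, the buyers' share can be made to tend to one.

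The proof has two main ideas. The first produces signals whose optimal mechanisms are known, although we cannot describe optimal mechanisms in general. We read the dual variables of an auxiliary linear program as a random walk along tight incentive constraints. The distribution of the point where the walk stops is a signal. For this signal, the auxiliary mechanism plus a fixed fee is optimal, provided that the fee drives no buyer away. That holds if utility does not fall along the walk, which can fail for multidimensional types. \emph{Payments}, however, never fall along the walk. We therefore make the auxiliary program split each type's surplus between buyer and seller in a fixed proportion. Monotonicity of payments then implies the inequality we need for utilities.

The second idea is to move this proportion gradually from the buyer to the seller. We begin with a mechanism that gives everything away and end with one in which the seller keeps nearly all the surplus that remains. The surplus lost in each step is charged to the consumer surplus of an explicit signaling scheme. If all these schemes are poor, then little was lost, and $\R$ is close to $W$.

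\paragraph{Impossibility of a Constant Factor.}
The logarithm is necessary. For arbitrarily large $L$, there is an instance with two additive types in which every scheme has consumer surplus at most $G/(L+\ln L)$ (Theorem~\ref{thm:lower}). The worst-case ratio is therefore $L+\Theta(\log L)$.

\paragraph{Private Budgets.}
For one item with private budgets and interim individual rationality, the logarithm disappears. We show that $G/2$ is always attainable (Theorem~\ref{thm:half}). By~\cite[Theorem~5.2]{KM}, no larger fraction is.

\subsection{Related Work}

Market segmentation is an instance of Bayesian persuasion~\cite{KG} in which the receiver chooses a mechanism. The closest work on general type spaces is by Haghpanah and Siegel. They show that a multi-product market admits the benchmark for all priors on a set of types exactly when it is always optimal to offer only the best product~\cite{HS22}. They also show that a generic inefficient market has a Pareto-improving segmentation~\cite{HS23}. Neither result bounds the attainable fraction of $G$ from below, and we know of no earlier such bound for general screening problems.

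Bergemann, Heumann, and Wang~\cite{BHW} characterize the consumer-optimal segmentation in the one-dimensional quality model of Mussa and Rosen~\cite{MR}. In their solution a type receives the same quality in all segments, and under regularity the menus differ only by a fixed fee. The signals in each round of our algorithm have the same form. Our lower bound uses the trade-off in their two-type example. For a single item, other work treats several buyers~\cite{ABMW}, an imperfectly informed intermediary~\cite{CDHW}, and a seller with a private cost~\cite{DLTZ}. A separate line of work~\cite{ESS,GLT} maximizes consumer surplus by choosing the mechanism itself, which our intermediary cannot do.

We borrow several tools. Cai, Devanur, and Weinberg~\cite{CDW} view the multipliers of incentive constraints as a flow, and Carroll~\cite{Carroll} builds a Markov chain from them in order to construct worst-case correlations. Seller-favorable tie-breaking is from Hart and Reny~\cite{HR}, and liquid welfare is from Dobzinski and Paes Leme~\cite{DP}. The budget model is that of Che and Gale~\cite{CG}, and the deadline model is that of Fiat \emph{et al.}~\cite{FGKK}. The removal of one signal at a time from a residual prior follows~\cite{BBM,KM}.

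\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:warmup} builds signals from dual flows and proves a first guarantee. Section~\ref{sec:main} proves the main result, and Section~\ref{sec:lower} shows that it is tight. Section~\ref{sec:budgets} treats private budgets. Routine verifications are in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Optimal Auctions in Screening Problems}

A \emph{screening problem} has a finite set $T$ of $n$ types and a finite set $O$ of outcomes, which contains a null outcome $\emptyset$. Type $t$ has a value $v_t(o)\in\mathbb{R}$ for each outcome, with $v_t(\emptyset)=0$, and values lotteries by their expectation. It also has a budget $b_t\in(0,\infty]$. A reflexive and transitive relation $\succeq$ lists the possible misreports: $t\succeq s$ means that $t$ can claim to be $s$. We require $b_t\ge b_s$ whenever $t\succeq s$.

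In standard multi-item monopoly, $O$ is the set of bundles, budgets are infinite, and $t\succeq s$ for all pairs. When budgets are infinite, production costs can be subtracted from the values, and payments then stand for profits. In the models of~\cite{KM}, $t\succeq s$ means that $t$ has the weakly larger budget or the weakly later deadline.

A \emph{mechanism} $\M$ assigns to each type an \emph{option} $(x_t,p_t)$, consisting of a lottery and a payment. We write $u_t=v_t(x_t)-p_t$, and we write $p',u'$ for the payments and utilities of another mechanism $\M'$. The mechanism is \emph{incentive compatible} (IC) if
\begin{equation}
u_t\ \ge\ v_t(x_s)-p_s\qquad\text{for all } t\succeq s. \label{eq:ic}
\end{equation}
Let $\I$ be the polyhedron of IC mechanisms. Its members may have negative utilities and may exceed budgets. An IC mechanism is \emph{feasible} if also $u\ge0$ and $p\le b$. Vector inequalities are coordinatewise. An IC mechanism is \emph{seller-favorable} if $p_t\ge p_s$ whenever $t\succeq s$ and~\eqref{eq:ic} is tight.

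Let $w_t=\max_o v_t(o)$, and let $\omega_t=\min\{w_t,b_t\}$ be the most that $t$ can be charged. The \emph{giveaway} hands each type its best outcome for free. It is IC, with $p=0$ and $u=w$.

A \emph{market} is a vector $\nu\in\mathbb{R}^T_{\ge0}$. Its optimal revenue $\R(\nu)$ is the maximum of $\nu\cdot p$ over feasible mechanisms. Its consumer surplus $\CS(\nu)$ is the maximum of $\nu\cdot u$ over the feasible mechanisms that earn $\R(\nu)$. This is the tie-breaking convention of~\cite{KM}. Both functions are homogeneous of degree one.

We use three operations on mechanisms. The proof is in Appendix~\ref{app:ops}.

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item[(a)] An IC mechanism with $u\ge0$ on a subset $S\subseteq T$ extends to one on $T$, in which each type outside $S$ gets $(\emptyset,0)$ or the option of a type in $S$ that it can report. The extension preserves feasibility. Hence $\R(\nu)$ and $\CS(\nu)$ can be computed in the problem restricted to any $S\supseteq\supp\nu$.
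\item[(b)] For every IC mechanism there is a seller-favorable one with the same utilities and weakly larger payments.
\item[(c)] For every IC mechanism with $u\ge0$ there is a feasible one that charges each type $t$ at least $\min\{p_t,b_t\}$.
\end{enumerate}
\end{lemma}

\subsection{Price Discrimination}

Fix a prior $\mu$ on $T$. A \emph{signaling scheme} $\Theta$ is a finite list of markets, called \emph{signals}, whose sum is $\mu$. The mass of a signal is its probability, and its normalization is the seller's posterior. We let $\CS(\Theta)$ be the sum of the consumer surpluses of the signals. Define
\[
W=\mu\cdot w,\qquad \Omega=\mu\cdot\omega,\qquad G=W-\R(\mu).
\]
We call $\Omega$ the liquid welfare. It satisfies $\R(\mu)\le\Omega\le W$, and it equals $W$ when there are no budgets. The seller earns at least $\R(\mu)$ under every scheme, so $\CS(\Theta)\le G$. We assume $G>0$ and set $L=\ln(W/G)\ge0$.

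To \emph{reveal} some mass of type $t$ is to make it a signal by itself. This yields consumer surplus $w_t-\omega_t\ge0$ per unit of mass. So full revelation has consumer surplus $W-\Omega$. Any list of signals with sum at most $\mu$ can be completed to a scheme by revealing what is left. Running times refer to rational inputs in which all values $v_t(o)$ are listed.

\section{Warmup: Signals from Dual Flows}
\label{sec:warmup}

\subsection{The Random Walk}

Our linear programs optimize over $\I$ subject to lower bounds on payments and utilities. If $a$ and $\sigma$ are optimal multipliers of these two families of bounds, then an optimal mechanism maximizes $a\cdot p+\sigma\cdot u$ over all of $\I$. The next lemma splits this objective into parts that the same mechanism maximizes simultaneously. We write $Q_s$ for row $s$ of a matrix $Q$, padded with zeros to a vector on $T$.

\begin{lemma}\label{lem:walk}
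Let $a,\sigma\in\mathbb{R}^T_{\ge0}$, and let a seller-favorable mechanism $\M$ maximize $a\cdot p+\sigma\cdot u$ over $\I$. There are a set $T'\supseteq\supp\sigma$, a vector $q\ge0$, and a matrix $\Pi\ge0$, both indexed by $T'$, with $q_s+\sum_t\Pi_{st}=1$ and $\Pi^j\to0$, such that the stochastic matrix $Q=\sum_{j\ge0}\Pi^j\diag(q)$ satisfies the following.
\begin{enumerate}
\item[(i)] $\sum_s\sigma_sQ_s=a$, and $Q_{st}>0$ only if $a_t>0$.
\item[(ii)] If $\Pi_{st}>0$ or $Q_{st}>0$, then $p_t\ge p_s$.
\item[(iii)] For all $s\in T'$ and $\M'\in\I$, we have $u'_s+Q_s\cdot p'\le u_s+Q_s\cdot p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_{st}\ge0$ be an optimal multiplier of constraint~\eqref{eq:ic}, with $\lambda_{st}=0$ unless $t\succeq s$. Then $\lambda_{st}>0$ only on tight constraints, and $\M$ maximizes the Lagrangian
\[
a\cdot p+\sigma\cdot u+\sum_{s,t}\lambda_{st}\big(u_t-v_t(x_s)+p_s\big)
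\]
over all lotteries and payments. The coefficient of $p_s$ must vanish, so we may define
\begin{equation}
d_s\ :=\ \sigma_s+\sum_r\lambda_{rs}\ =\ a_s+\sum_t\lambda_{st}. \label{eq:flow}
\end{equation}
Summing over $s$ shows that $a$ and $\sigma$ have the same total mass. When $d_s>0$, put $\Pi_{st}=\lambda_{st}/d_s$ and $q_s=a_s/d_s$. Consider the walk that, at $s$, stops with probability $q_s$ and moves to $t$ with probability $\Pi_{st}$. Let $T'$ be the set of types it can reach from $\supp\sigma$. They all have $d_s>0$.

Equation~\eqref{eq:flow} gives $d\ge\sigma+d\Pi$ on $T'$, and hence $\sum_j\sigma\Pi^j\le d$. So the walk stops almost surely from every state of $T'$. That is, $\Pi^j\to0$, and $Q_s$ is the distribution of the stopping point when the walk starts at $s$. Moreover $(\sigma Q)_t\le d_tq_t=a_t$. The two sides have the same total mass, which proves (i). Each step of the walk follows a tight constraint, and $\M$ is seller-favorable, which proves (ii).

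For (iii), the part of the Lagrangian that involves $x_s$ is $d_s\Phi_s(x_s)$, where $\Phi_s=v_s-\sum_t\Pi_{st}v_t$. So $x_s$ maximizes $\Phi_s$ for $s\in T'$. For any $\M'\in\I$, the constraints~\eqref{eq:ic} give
\[
u'_s+q_sp'_s-\sum_t\Pi_{st}u'_t\ \le\ u'_s+q_sp'_s-\sum_t\Pi_{st}\big(v_t(x'_s)-p'_s\big)\ =\ \Phi_s(x'_s)\ \le\ \Phi_s(x_s).
\]
Both inequalities are tight for $\M$. Therefore $(I-\Pi)(u'-u)+\diag(q)(p'-p)\le0$ on $T'$. Multiplying by the nonnegative matrix $\sum_j\Pi^j$ gives $(u'-u)+Q(p'-p)\le0$.
\end{proof}

Taking $\M'$ to be the giveaway in (iii), we obtain
\begin{equation}
w_s\ \le\ u_s+Q_s\cdot p\qquad\text{for all } s\in T'. \label{eq:give}
\end{equation}

\subsection{Optimal Auction for Signals}

Part (iii) suggests that the seller should respond to the signal $Q_s$ by running $\M$ with an extra fee $u_s$. This may violate participation or budget constraints. It does not if payments and utilities are bounded below by multiples of one common vector.

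\begin{lemma}\label{lem:signal}
In the setting of Lemma~\ref{lem:walk}, suppose that $\tau,\kappa>0$ and $m\in\mathbb{R}^T$ satisfy
\[
p\ge\tau m,\qquad u\ge\kappa m,\qquad(\tau+\kappa)m\le b.
\]
Suppose also that $p_t=\tau m_t$ whenever $a_t>0$, and $u_s=\kappa m_s$ whenever $\sigma_s>0$. Then for every $s\in\supp\sigma$,
\[
\CS(Q_s)\ \ge\ Q_s\cdot u-u_s\ \ge\ \kappa\,(Q_s\cdot m-m_s).
\]
\end{lemma}

\begin{proof}
Let $t\in\supp Q_s$. By parts (i) and (ii) of Lemma~\ref{lem:walk}, $\tau m_t=p_t\ge p_s\ge\tau m_s$. Hence
\[
u_t\ge\kappa m_t\ge\kappa m_s=u_s\qquad\text{and}\qquad p_t+u_s\le(\tau+\kappa)m_t\le b_t .
\]
So the mechanism $(x_t,p_t+u_s)$ is feasible on $\supp Q_s$. It earns $Q_s\cdot p+u_s$. Any feasible $\M'$ has $u'_s\ge0$, so by part (iii) it earns no more than this. The mechanism is therefore optimal for $Q_s$, and its consumer surplus is $Q_s\cdot u-u_s$. The second inequality follows from $u\ge\kappa m$ and $u_s=\kappa m_s$.
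\end{proof}

\subsection{Signaling Algorithm}

Our first application is a dichotomy. Either some signal leaves much of its liquid welfare to the buyers, or the seller can earn a fixed share from every type at once.

\begin{lemma}\label{lem:dichotomy}
Let $0<\eta<1$, and let $S\subseteq T$ be a nonempty set on which $\omega>0$. In polynomial time we can find one of the following:
\begin{enumerate}
\item[(A)] a distribution $\theta$ on $S$ with $\CS(\theta)\ge(1-\eta)^2\,\theta\cdot\omega$;
\item[(B)] an IC mechanism on $S$ with $p\ge\eta^2\omega$ and $u\ge(1-\eta)\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict the problem to $S$, and maximize $\gamma$ over $\M\in\I$ subject to $p\ge\gamma\omega$ and $u\ge(1-\eta)\omega$. The giveaway with the fee $\eta\min_{t\in S}\omega_t$ shows that the optimum is positive. It is finite because $p+u\le w$. If $\gamma\ge\eta^2$, we have (B).

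Otherwise, take a seller-favorable optimal solution, which exists by Lemma~\ref{lem:ops}(b). Let $a$ and $\sigma$ be optimal multipliers of the two families of constraints. The coefficient of $\gamma$ gives $a\cdot\omega=1$, so $\sigma\ne0$ by Lemma~\ref{lem:walk}(i). By complementary slackness, Lemma~\ref{lem:signal} applies with $m=\omega$, $\tau=\gamma$, and $\kappa=1-\eta$. Choose $s\in\supp\sigma$ and let $\theta=Q_s$. Inequality~\eqref{eq:give} gives $\omega_s\le(1-\eta)\omega_s+\gamma\,\theta\cdot\omega$, and so $\omega_s\le\eta\,\theta\cdot\omega$. Thus
\[
\CS(\theta)\ \ge\ (1-\eta)(\theta\cdot\omega-\omega_s)\ \ge\ (1-\eta)^2\,\theta\cdot\omega. \qedhere
\]
\end{proof}

The procedure $\textsc{Peel}(\eta)$ starts from a residual market $\rho$ on whose support $\omega>0$. It applies the lemma to $S=\supp\rho$. In case (A), it removes from $\rho$ the largest multiple of $\theta$ that fits, makes this multiple a signal, and repeats. It stops in case (B), or when $\rho=0$. Every round exhausts a type, so there are at most $n$ rounds.

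\begin{theorem}\label{thm:cube}
Every screening problem and prior admit a scheme $\Theta$ with $\CS(\Theta)^{1/3}+\R(\mu)^{1/3}\ge\Omega^{1/3}$.
\end{theorem}

\begin{proof}
Since $G>0$, we have $\R(\mu)>0$. We may assume $\R(\mu)<\Omega$. Let $\eta=(\R(\mu)/\Omega)^{1/3}$. Reveal the types with $\omega_t=0$ and run $\textsc{Peel}(\eta)$ on the rest, ending with a residual $\rho$. By (B) and parts (c) and (a) of Lemma~\ref{lem:ops}, $\R(\mu)\ge\eta^2\rho\cdot\omega$. So $\rho\cdot\omega\le\eta\Omega$. The removed signals have consumer surplus at least $(1-\eta)^2(\mu-\rho)\cdot\omega\ge(1-\eta)^3\Omega$.
\end{proof}

This bound is strong when $\R(\mu)$ is small. When $G$ is small relative to $W$, it gives only order $G^3/W^2$, even without budgets. The next section obtains the right order.

\section{Main Result: Signaling Scheme for General Screening Problems}
\label{sec:main}

\subsection{Signaling Algorithm}

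The algorithm has an integer parameter $h\ge4$. Its first phase reveals all types with $w_t\ge\frac54\omega_t$, which include those with $\omega_t=0$. It then runs $\textsc{Peel}(1/2)$ on the rest. Every signal $\nu$ of this phase has $\CS(\nu)\ge\frac14\nu\cdot\omega$. Let $\rho$ be the residual market and let $S=\supp\rho$. On $S$ we have $0<\omega\le w\le\frac54\omega$, and there is an IC mechanism $\M^\circ$ with
\begin{equation}
p^\circ\ge\omega/4\qquad\text{and}\qquad u^\circ\ge\omega/2. \label{eq:anchor}
\end{equation}

The second phase works in the problem restricted to $S$, and is vacuous if $S$ is empty. It has $K=1+\lfloor h(h+\ln h+3)\rfloor$ rounds. In round $k$ the buyer's share is $\kappa_k$ and the seller's share is $\tau_k=1-\kappa_k$, where
\[
\frac{\kappa_k}{\tau_k}\ =\ 4h\Big(1+\frac1h\Big)^{-(k-1)}.
\]
Thus $\tau_1\le1/16$, and $\kappa_K\le e^{-h}$ by Appendix~\ref{app:const}. Starting from $m^0=\omega$, round $k$ solves the following program and calls its optimal vector $m^k$.
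\begin{align*}
\mathsf{Share}_k\ :=\ \max_{\M\in\I,\ m\in\mathbb{R}^S}\quad&\rho\cdot m\\
\text{s.t.}\quad&p\ge\tau_km, \tag*{(Seller's share)}\\
&u\ge\kappa_km, \tag*{(Buyer's share)}\\
&m\le m^{k-1}. \tag*{(Cap)}
\end{align*}
One can think of $m_t$ as the surplus of type $t$ that can still be divided in the current proportion.

\begin{algorithm}[htbp]
\caption{Signaling for a General Screening Problem}
\label{alg:main}
\begin{algorithmic}[1]
\Require a prior $\mu$ and an integer $h\ge4$
\State Reveal the types with $w_t\ge\frac54\omega_t$, and run $\textsc{Peel}(1/2)$ on the rest
\State $m^0\gets\omega$
\For{$k=1,\dots,K$}
\State Find a seller-favorable optimal solution $(\M^k,m^k)$ of $\mathsf{Share}_k$
\State $a,\sigma\gets$ optimal multipliers of the seller's and the buyer's share constraints
\State $Q\gets$ the matrix given by Lemma~\ref{lem:walk}
\State $\Theta_k\gets$ the signals of line 1 and the signals $\tau_k\sigma_sQ_s$ for $s\in\supp\sigma$, with the rest revealed
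\EndFor
\State \Return the best of $\Theta_1,\dots,\Theta_K$ and full revelation
\end{algorithmic}
\end{algorithm}

\subsection{Consumer Surplus of the Signals}

When the round is clear, we omit $k$ from $\kappa,\tau,m,p,u$. Let $c\ge0$ be the multiplier of the cap. The coefficient of $m$ in the Lagrangian vanishes, so
\begin{equation}
\rho=\tau a+\kappa\sigma+c, \label{eq:dual}
\end{equation}
and $c_t>0$ only if $m^k_t=m^{k-1}_t$. With $\Delta=m^{k-1}-m^k\ge0$, the \emph{loss} in round $k$ is therefore
\begin{equation}
\rho\cdot\Delta=\tau\,a\cdot\Delta+\kappa\,\sigma\cdot\Delta. \label{eq:loss}
\end{equation}
Define $C_k=\tau(a-\sigma)\cdot u$.

\begin{lemma}\label{lem:round}
In every round, $\mathsf{Share}_k$ has an optimal solution, $0\le m^k\le\omega$, and $\Theta_k$ is a signaling scheme. Furthermore,
\[
\CS(\Theta_k)\ \ge\ C_k\ \ge\ \kappa\tau\,(a-\sigma)\cdot m .
\]
\end{lemma}

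\begin{proof}
Inductively $0\le m^{k-1}\le\omega$. The giveaway with $m=0$ satisfies the constraints, and the cap bounds the objective, so an optimum exists. Suppose that an optimal $m$ has a negative coordinate. Restrict the mechanism to the types with $m_t\ge0$, where payments and utilities are nonnegative, and extend it by Lemma~\ref{lem:ops}(a). All payments and utilities are now nonnegative. We can then raise the negative coordinates of $m$ to zero. This improves the objective, a contradiction.

By Lemma~\ref{lem:walk}(i) and~\eqref{eq:dual}, the new signals sum to $\tau a\le\rho$. So $\Theta_k$ is a scheme. Lemma~\ref{lem:signal} applies by complementary slackness, since $(\tau+\kappa)m\le\omega\le b$. Multiply its conclusion by $\tau\sigma_s$ and sum over $s$.
\end{proof}

\subsection{Loss in the Later Rounds}

\begin{lemma}\label{lem:later}
For $2\le k\le K$, the loss in round $k$ is at most $C_k/h$.
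\end{lemma}

\begin{proof}
Mark quantities from round $k-1$ with a bar, so that $\bar\kappa>\kappa$, $\bar\tau<\tau$, and $\bar m=m+\Delta$. The mechanism of round $k$ maximizes $a\cdot p+\sigma\cdot u$ over $\I$. Comparing it with the previous mechanism, and using complementary slackness, gives
\[
\bar\tau\,a\cdot\bar m+\bar\kappa\,\sigma\cdot\bar m\ \le\ a\cdot\bar p+\sigma\cdot\bar u\ \le\ a\cdot p+\sigma\cdot u\ =\ \tau\,a\cdot m+\kappa\,\sigma\cdot m .
\]
Since $\tau-\bar\tau=\bar\kappa-\kappa$, this rearranges to
\[
\bar\tau\,a\cdot\Delta+\bar\kappa\,\sigma\cdot\Delta\ \le\ (\bar\kappa-\kappa)(a-\sigma)\cdot m .
\]
By~\eqref{eq:loss} and $\Delta\ge0$, the loss is at most $\tau/\bar\tau$ times the left side. By Lemma~\ref{lem:round}, it is thus at most
\[
\frac{\bar\kappa-\kappa}{\bar\tau\kappa}\,C_k\ =\ \Big(\frac{\bar\kappa/\bar\tau}{\kappa/\tau}-1\Big)C_k\ =\ \frac{C_k}{h}. \qedhere
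\]
\end{proof}

\subsection{Loss in the First Round}

The argument above fails in round 1, because the giveaway has $\bar\tau=0$. Instead we use $\M^\circ$ to show that $\omega$ cannot grow quickly along the walk.

\begin{lemma}\label{lem:first}
The loss in round 1 is at most $2C_1+e^{-h}\Omega$.
\end{lemma}

\begin{proof}
On the set $T'$ of Lemma~\ref{lem:walk}, define $D=Qp-p$ and $V=Q\omega$. By parts (i) and (ii) of that lemma and $0\le m\le\omega$,
\begin{equation}
0\ \le\ D\ \le\ Qp\ =\ \tau\,Qm\ \le\ \tau V . \label{eq:DV}
\end{equation}

\emph{Step 1: the loss is at most $C_1+\tau\,a\cdot D$.}
If $a_t>0$, then $p_t=\tau m_t$, and~\eqref{eq:give} gives
\[
\Delta_t\ \le\ w_t-m_t\ \le\ u_t+p_t+D_t-m_t\ =\ (u_t-\kappa m_t)+D_t .
\]
If $\sigma_s>0$, then $u_s=\kappa m_s$, and~\eqref{eq:give} gives $\Delta_s\le\tau(Q_s\cdot m-m_s)$. Hence $\sigma\cdot\Delta\le\tau(a-\sigma)\cdot m$. Substituting both bounds in~\eqref{eq:loss} and using $\sigma\cdot u=\kappa\,\sigma\cdot m$,
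\[
\rho\cdot\Delta\ \le\ \tau\,a\cdot(u-\kappa m)+\kappa\tau(a-\sigma)\cdot m+\tau\,a\cdot D\ =\ C_1+\tau\,a\cdot D .
\]

\emph{Step 2: $V\le4\omega$.}
Apply Lemma~\ref{lem:walk}(iii) to $\M^\circ$. Using~\eqref{eq:anchor}, \eqref{eq:DV}, and $u\le w\le\frac54\omega$, we get
\[
\tfrac12\omega+\tfrac14V\ \le\ u+Qp\ \le\ \tfrac54\omega+\tfrac1{16}V ,
\]
which gives the claim.

\emph{Step 3: $QD\le4(hD+e^{-h}V)$.}
From $Q=\diag(q)+\Pi Q$ we obtain, for $t\in T'$,
\[
(\Pi V)_t=V_t-q_t\omega_t,\qquad D_t-(\Pi D)_t=\sum_r\Pi_{tr}(p_r-p_t)\ge0 .
\]
Define the potential $\Psi_t=\inf_{y\ge0}\,(yD_t+e^{-y}V_t)\ge0$. We claim that
\begin{equation}
q_tD_t\ \le\ 4\big(\Psi_t-(\Pi\Psi)_t\big). \label{eq:potential}
\end{equation}
If $D_t=0$, then $D$ vanishes at $t$ and at all its successors. So does $\Psi$, and~\eqref{eq:potential} holds. If $D_t>0$, the infimum is attained at $y=\ln(V_t/D_t)$, which is nonnegative by~\eqref{eq:DV}. Using this same $y$ at every successor,
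\[
(\Pi\Psi)_t\ \le\ y(\Pi D)_t+e^{-y}(\Pi V)_t\ \le\ \Psi_t-\frac{D_t}{V_t}\,q_t\omega_t\ \le\ \Psi_t-\frac{q_tD_t}{4},
\]
where the last inequality is Step 2. This proves~\eqref{eq:potential}. Multiplying it by $\sum_j\Pi^j$ gives $QD\le4\Psi$. The choice $y=h$ in the definition of $\Psi$ finishes this step.

\emph{Step 4: summation.}
By Lemma~\ref{lem:round},
\[
\sigma\cdot D=(a-\sigma)\cdot p\ \le\ \tau(a-\sigma)\cdot m\ \le\ C_1/\kappa .
\]
By Step 2 and~\eqref{eq:dual}, $\sigma\cdot V\le4\,\sigma\cdot\omega\le4\Omega/\kappa$. Since $a=\sigma Q$ and $\tau/\kappa=1/(4h)$, Step 3 gives
\[
\tau\,a\cdot D\ =\ \tau\,\sigma\cdot(QD)\ \le\ \frac1h\big(hC_1+4e^{-h}\Omega\big)\ \le\ C_1+e^{-h}\Omega .
\]
Together with Step 1, this proves the lemma.
\end{proof}

\subsection{Approximate Buyer Optimality}

\begin{theorem}[Main theorem]\label{thm:main}
For every screening problem, every prior, and every integer $h\ge4$, the output $\Theta$ of Algorithm~\ref{alg:main} satisfies
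\begin{equation}
G\ \le\ (h+\ln h+10)\,\CS(\Theta)+2e^{-h}W. \label{eq:main}
\end{equation}
With $h=\lceil L+\ln(L+2)\rceil+4$, the algorithm runs in polynomial time, uses at most $3n$ signals, and guarantees
\[
\CS(\Theta)\ \ge\ \frac{G}{L+2\ln(L+2)+17}.
\]
\end{theorem}

\begin{proof}
Let $U=\CS(\Theta)$, and write
\[
G=(W-\Omega)+(\mu-\rho)\cdot\omega+\rho\cdot(\omega-m^K)+\big(\rho\cdot m^K-\R(\mu)\big).
\]
The first term is at most $U$, because full revelation is a candidate. The second is at most $4U$, because $\Theta_1$ contains the signals of the first phase. The third is the total loss over all rounds. By Lemmas~\ref{lem:round}, \ref{lem:later}, and~\ref{lem:first}, it is at most
\[
\Big(2+\frac{K-1}{h}\Big)U+e^{-h}\Omega\ \le\ (h+\ln h+5)\,U+e^{-h}\Omega .
\]
For the last term, $\M^K$ is IC on $S$, has nonnegative utilities, and satisfies $\min\{p_t,b_t\}\ge\tau_Km^K_t\ge0$. By parts (c) and (a) of Lemma~\ref{lem:ops},
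\[
\R(\mu)\ \ge\ \tau_K\,\rho\cdot m^K\ \ge\ \rho\cdot m^K-e^{-h}\Omega .
\]
Adding the four bounds proves~\eqref{eq:main}. Appendix~\ref{app:const} substitutes the stated value of $h$.

Each $\Theta_k$ has at most $n$ signals from the first phase, $n$ signals $\tau_k\sigma_sQ_s$, and $n$ further revealed types. The numbers $W$ and $G$ have polynomial bit length, so $h$ and $K$ are polynomially bounded. The multipliers and the consumer surplus of each signal are found by linear programming, and $Q$ by matrix inversion. The program $\mathsf{Share}_k$ depends on earlier rounds only through its right-hand side. If we use basic solutions, the common denominator of $m^k$ therefore grows by a factor of polynomial bit length in each round. The same holds for the residual in \textsc{Peel}.
\end{proof}

\section{Impossibility of a Better Guarantee}
\label{sec:lower}

Let $H_k=\sum_{j=1}^k1/j$.

\begin{theorem}\label{thm:lower}
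For every $k\ge10$ there is an instance with $k$ items, two additive types, and no budgets, in which $L=\ln(2+k/H_k)$ and every scheme satisfies
\[
\CS(\Theta)\ \le\ \frac{G}{H_k}\ \le\ \frac{G}{L+\ln L}.
\]
\end{theorem}

\begin{proof}
Type 1 values item $j$ at $1/j$, and type 2 values it at $1+1/j$. Each type has probability $1/2$ and can report the other. Thus $w_1=H_k$ and $w_2=k+H_k$.

Consider a market $(\nu_1,\nu_2)$ and a feasible mechanism that gives item $j$ to type 1 with probability $z_j$. Then $p_1\le\sum_jz_j/j$ and $u_2\ge u_1+\sum_jz_j$. So the revenue is at most
\[
\nu_1\sum_j\frac{z_j}{j}+\nu_2\Big(w_2-\sum_jz_j\Big)\ =\ \nu_2w_2+\sum_jz_j\Big(\frac{\nu_1}{j}-\nu_2\Big).
\]
For every $z\in[0,1]^k$ this is attained by giving all items to type 2 and charging $p_1=\sum_jz_j/j$ and $p_2=w_2-\sum_jz_j$. Indeed, type 1 would get $\sum_jz_j-k\le0$ by misreporting.

If $\nu_1,\nu_2>0$, it follows that every optimal mechanism has $u_1=0$, $u_2=\sum_jz_j$, and $z_j=0$ for $j>\nu_1/\nu_2$. Hence $\CS(\nu)=\nu_2\sum_jz_j\le\nu_1$. If only one type is present, then $\CS(\nu)=0$. Summing over signals gives $\CS(\Theta)\le1/2$. The same bound holds for schemes with infinitely many signals.

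For the prior, $\R(\mu)=w_2/2$ and $W=(k+2H_k)/2$. So $G=H_k/2$ and $L=\ln(2+k/H_k)$. For $k\ge10$ we have $1+2H_k/k\le e^{1/2}$, and hence
\[
L+\ln H_k=\ln(k+2H_k)\ \le\ \ln k+\tfrac12\ \le\ H_k .
\]
In particular $H_k\ge L$, and so $H_k\ge L+\ln L$.
\end{proof}

\section{Optimal Guarantee for Private Budgets}
\label{sec:budgets}

We now specialize to the private budget model of~\cite{KM}. There is one item, a type is a pair $(v,b)$ of positive reals, and $(v,b)\succeq(v',b')$ when $b\ge b'$. Here $x_t$ denotes the probability of receiving the item. Let $\R^\infty(\nu)$ be the optimal revenue when the constraints $p\le b$ are dropped and the relation $\succeq$ is kept. This relaxation is the deadline model, with budgets playing the role of deadlines.

An \emph{equal revenue chain} is a distribution $\theta$ on types $(v_1,b_1),\dots,(v_r,b_r)$ with $v_1<\dots<v_r$, with $b_1\le\dots\le b_r$, and with $\Pr_\theta[v\ge v_i]=v_1/v_i$ for all $i$. We use the main result of Ko and Munagala in the following form.

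\begin{theorem}[{\cite[Section~4]{KM}}]\label{thm:KM}
Every equal revenue chain has $\R^\infty(\theta)=v_1$. Every market $a$ can be written, in polynomial time, as a nonnegative combination $\sum_j\alpha_j\theta_j$ of equal revenue chains with $\sum_j\alpha_j\R^\infty(\theta_j)=\R^\infty(a)$.
\end{theorem}

Budgets can make the optimal auction for a chain inefficient. The next lemma shows that it still generates the full liquid welfare.

\begin{lemma}\label{lem:chain}
Every equal revenue chain satisfies $\CS(\theta)\ge\theta\cdot\omega-\R(\theta)$.
\end{lemma}

\begin{proof}
Let $x_0=p_0=0$, and define
\[
x_i=\min\Big\{1,\ x_{i-1}+\frac{b_i-p_{i-1}}{v_i}\Big\},\qquad p_i=p_{i-1}+v_i(x_i-x_{i-1}).
\]
By induction $p_i\le b_i$, and the $x_i$ are nondecreasing because the budgets are. The mechanism sells the increment $x_i-x_{i-1}$ at the unit price $v_i$, and each type buys the increments priced at most at its value. So it is feasible. Its revenue is $\sum_iv_i(x_i-x_{i-1})\,v_1/v_i=v_1x_r$.

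If $x_r=1$, this equals $\R^\infty(\theta)\ge\R(\theta)$. If $x_r<1$, then every type pays its whole budget. In both cases the mechanism is optimal. Each type has $x_i=1$ or $v_ix_i\ge p_i=b_i$, so the welfare is at least $\theta\cdot\omega$.
\end{proof}

\begin{theorem}\label{thm:half}
For one item with private budgets, we can compute in polynomial time a scheme with
\[
\CS(\Theta)\ \ge\ \max\{W-\Omega,\ \Omega-\R(\mu)\}\ \ge\ G/2 .
\]
\end{theorem}

\begin{proof}
Full revelation gives $W-\Omega$. It remains to obtain $\Omega-\R(\mu)$, since the two quantities sum to $G$.

By Lemma~\ref{lem:ops}(c), $\R(\mu)$ is the maximum of $\mu\cdot m$ over $\M\in\I$ and $m\in\mathbb{R}^T$ subject to $u\ge0$, $m\le p$, and $m\le b$. Let $a\ge0$ be an optimal multiplier of $m\le p$. The multiplier of $m\le b$ is then $\mu-a\ge0$, and strong duality gives
\[
\R(\mu)=\R^\infty(a)+(\mu-a)\cdot b .
\]
Split $a$ into chains by Theorem~\ref{thm:KM}, and reveal $\mu-a$. The seller earns at most $\R^\infty(a)$ from the chains and at most $(\mu-a)\cdot b$ from the rest. Her total revenue is thus at most $\R(\mu)$. Every signal $\nu$ has $\CS(\nu)\ge\nu\cdot\omega-\R(\nu)$. For chains this is Lemma~\ref{lem:chain}, and for revealed types the right side is zero. Summing over signals gives $\CS(\Theta)\ge\Omega-\R(\mu)$.
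\end{proof}

For every $\varepsilon>0$, \cite[Theorem~5.2]{KM} gives a prior in this model for which all schemes have $\CS(\Theta)\le(\frac12+\varepsilon)G$. So the constant $1/2$ is exact.

\section{Conclusion}

The exact theorem of Bergemann, Brooks, and Morris depends on the simplicity of single-item pricing. An approximate version holds in every finite screening problem, at a cost that is logarithmic in $W/G$ and independent of the dimension.

Our upper and lower bounds on the ratio differ by $\ln L+O(1)$. The gap comes from starting the second phase at $\kappa_1/\tau_1=4h$ rather than at a constant, and we do not know whether it can be removed. We also leave open the complexity of computing the exact consumer-optimal scheme, and whether a constant fraction of $G$ is attainable for an additive buyer with independent item values.

\appendix

\section{Proof of Lemma~\ref{lem:ops}}
\label{app:ops}

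All three parts use one observation. Suppose that each type $t$ has a set $A_t$ of options, with $A_s\subseteq A_t$ whenever $t\succeq s$. If every type takes a utility-maximizing member of its set, the resulting mechanism is IC.

\medskip\noindent(a) Let $A_t$ consist of $(\emptyset,0)$ and the options of the types $s\in S$ with $t\succeq s$. These sets are nested by transitivity. Types in $S$ can keep their options, and the others take a best member of $A_t$. All utilities are nonnegative. If the original mechanism is feasible, every option in $A_t$ costs at most $b_t$, because $t\succeq s$ implies $b_t\ge b_s$.

\medskip\noindent(b) Let $A_t$ consist of the options of the types $s$ with $t\succeq s$. Give $t$ a utility-maximizing member with the largest payment. Utilities are unchanged and payments do not fall. If $t\succeq s$ and $t$ is indifferent to the new option of $s$, then that option was among the maximizers in $A_t$. So it costs at most what $t$ now pays.

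\medskip\noindent(c) Let $B_t$ be the convex hull of $(\emptyset,0)$ and the options of the types $s$ with $t\succeq s$. Let $A_t$ be the part of $B_t$ with payment at most $b_t$. These sets are compact and nested, and they contain $(\emptyset,0)$. Give $t$ a utility-maximizing member of $A_t$ with the largest payment. The result is feasible.

The original option $(x_t,p_t)$ maximizes the utility of $t$ over $B_t$. If $p_t\le b_t$, it is also a maximizer in $A_t$, so the new payment is at least $p_t$. If $p_t>b_t$, move from any maximizer in $A_t$ along a line toward $(x_t,p_t)$ until the payment equals $b_t$. Utility does not decrease along this line, so the new payment is $b_t$. \qed

\section{Numerical Estimates for Theorem~\ref{thm:main}}
\label{app:const}

\paragraph{The last round.}
We show that $\kappa_K\le\kappa_K/\tau_K\le e^{-h}$. Since $\ln(1+1/h)\ge1/(h+\frac12)$, it suffices to have $K-1\ge(h+\frac12)(h+\ln(4h))$. We have $K-1\ge h(h+\ln h+3)-1$. This exceeds the required amount by $(\frac52-\ln4)h-1-\frac12\ln(4h)$, which is positive for $h\ge4$.

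\paragraph{The choice of $h$.}
Let $h=\lceil L+\ln(L+2)\rceil+4$, let $B=L+2\ln(L+2)+17$, and let $\delta=1/(25(L+2))$. Then
\[
2e^{-h}W\ \le\ \frac{2e^{-4}G}{L+2}\ \le\ \delta G .
\]
Also $h\le L+\ln(L+2)+5\le3(L+2)$, so $h+\ln h+10\le B-2+\ln3\le B-0.9$. Finally $B\le10(L+2)$, so $\delta B\le0.4$. Inequality~\eqref{eq:main} now gives
\[
(1-\delta)\,G\ \le\ (B-0.9)\,\CS(\Theta)\ \le\ (1-\delta)\,B\,\CS(\Theta),
\]
and hence $\CS(\Theta)\ge G/B$.

\end{document}
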